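\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Res}{Res}

\title{The binary orthogonal arrays that attain Rao's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An orthogonal array is tight if it attains Rao's bound. Tight arrays of strength $t\ge4$ have been classified over every alphabet except the binary one, where the words of even weight give an example for each $t$. We show that there is no other binary example, up to equivalence, if $t\equiv0,1\pmod 4$ or if $t\ge4\cdot10^5$. It follows that, outside this family, only finitely many tight arrays of strength at least $4$ exist.

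The proofs combine a Schur-type congruence for Lloyd polynomials with an upper bound for their discriminants.
\end{abstract}

\maketitle

\section{Introduction}

Orthogonal arrays were introduced by Rao (\cite{Rao}) as plans for factorial experiments. They reappear in coding theory as the designs of the Hamming scheme (\cite{Delsarte}), and in computer science as sample spaces with limited independence (\cite{ABI}). In all these settings one wants arrays with as few rows as possible. A general reference is \cite{HSS}.

\begin{definition}[Orthogonal array]
Let $k\ge t\ge1$ and $q\ge2$. An $N\times k$ matrix over $q$ symbols is an orthogonal array of strength $t$ if, in any $t$ columns, each $t$-tuple of symbols occurs in exactly $N/q^t$ rows.
\end{definition}

Rao proved in 1947 that
\[
N\ge\sum_{i=0}^e\binom ki(q-1)^i\ \text{ if }t=2e,\qquad
N\ge q\sum_{i=0}^e\binom{k-1}i(q-1)^i\ \text{ if }t=2e+1.
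\]
The array is called \emph{tight} when equality holds. Tight arrays of strength $2$ and $3$ are plentiful, since every Hadamard matrix of order at least $4$ produces them. The classification problem concerns $t\ge4$. It is the counterpart for designs of the classification of perfect codes.

For $q\ge3$ the problem is solved. Hong (\cite{Hong}) excluded $t\ge6$. For $t=4,5$, the work of Noda (\cite{Noda}), completed by Gavrilyuk, Suda and Vidali (\cite{GSV}), leaves only $(N,k,q,t)=(243,11,3,4)$ and $(729,12,3,5)$.

For $q=2$ there is an infinite family. The words of length $t+1$ whose weight has a given parity form a tight array of strength $t$, which we call a \emph{parity array}. The Golay codes give two more examples, with $(N,k,t)=(2^{11},23,6)$ and $(2^{12},24,7)$. The strengths up to $7$ were treated by Noda (\cite{Noda}) and by Mukerjee and Kageyama (\cite{MK}), and the latter authors also obtained partial results for a few higher strengths. To our knowledge the general binary case has remained open; see \cite{BBTZ} for a survey.

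There are two reasons for this. Delsarte (\cite{Delsarte}) showed that a tight array forces the zeros of a Lloyd polynomial to be integers. The proof for $q\ge3$ exploits a slight asymmetry of these zeros, whereas for $q=2$ they are exactly symmetric. Moreover, the proofs for binary perfect codes use that the volume of a ball is a power of $2$, and for a nonlinear array no such condition on $N$ is known.

Our first theorem solves the problem for half of all strengths.

\begin{theorem}\label{thm:main1}
If $t\ge4$ and $t\equiv0,1\pmod4$, then every tight binary array of strength $t$ is a parity array.
\end{theorem}

The second theorem solves it for all large strengths, with no restriction on the number of columns.

\begin{theorem}\label{thm:main2}
If $t\ge4\cdot10^5$, then every tight binary array of strength $t$ is a parity array.
\end{theorem}

\begin{theorem}\label{thm:main3}
For each $t\ge4$, the number of columns of a tight binary array of strength $t$ is effectively bounded. If $4\le t\le13$ and the array is not a parity array, then $(k,t)=(23,6)$ or $(24,7)$.
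\end{theorem}

The cases $t\le7$ are known, and we include them because they take only a few lines. Finiteness statements for a fixed degree are also familiar from the study of integer zeros of Krawtchouk polynomials (\cite{KL}). Together, the three theorems settle the classification up to a finite set.

\begin{corollary}\label{cor:finite}
Apart from the parity arrays, tight orthogonal arrays of strength at least $4$ exist for only finitely many $(N,k,q,t)$. These parameters are effectively bounded.
\end{corollary}

We do not determine this finite set. The strengths that remain are $t\equiv2,3\pmod4$ with $14\le t<4\cdot10^5$.

We also obtain that two classical inequalities are strict.

\begin{corollary}\label{cor:strict}
Let $e\ge2$ be even, or let $e\ge2\cdot10^5$. Suppose $k>2e+1$.
\begin{enumerate}[(i)]
\item A binary code of length $k$ with at most $e$ nonzero distances has fewer than $\sum_{i\le e}\binom ki$ words.
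\item The joint distribution of $k$ unbiased, $2e$-wise independent bits is supported on more than $\sum_{i\le e}\binom ki$ points.
\end{enumerate}
\end{corollary}

Our starting point is the method that Grosu and Grosu (\cite{GG}) applied to Wronskian Hermite polynomials. They choose a large prime dividing one of several consecutive integers near the parameter. A Schur-type congruence then replaces the polynomial by one with a small parameter, and shows how many roots come together modulo that prime. For Lloyd polynomials of even degree, the same choice of prime makes two zeros meet at the centre of symmetry. An integrality condition of Larman--Rogers--Seidel type (\cite{LRS}, \cite{Nozaki}) permits this only if the prime divides $N$, and the congruence shows that it does not. This gives Theorem~\ref{thm:main1}. Large primes in products of consecutive terms were used for tight spherical designs by Bannai and Damerell (\cite{BD}).

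In odd degree these primes produce no collision, and we have to count the collisions at all primes together. This is done by the following theorem, which is our main tool. Here $F$ is the monic Krawtchouk polynomial of degree $e$ and length $n$. The pair $(n,e)$ is \emph{admissible} if it satisfies the arithmetic conditions imposed by a tight array (Definition~\ref{def:adm}).

\begin{theorem}\label{thm:disc}
If $(n,e)$ is admissible, $e\ge6$ and $n\ge\max\{8e^2,2^{3000}\}$, then
\[
\frac1e\log|\disc F|\le\Big(\frac{2e}5+8400\Big)\log n+123\,e\log e.
\]
\end{theorem}

The spacing of the real zeros gives a lower bound with $1/2$ in place of $2/5$, and Theorem~\ref{thm:main2} follows from this discrepancy. A comparison between the real and $p$-adic sizes of a resultant also underlies Deng's recent proof of the irreducibility of Legendre polynomials (\cite{Deng}). Our $p$-adic estimate comes from an auxiliary polynomial built with a Wronskian, in the spirit of the Mason--Stothers theorem and of Stepanov's method.

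Section~\ref{sec:notation} collects the notation and the known facts that we use. The congruence is proved in Section~\ref{sec:schur}. In Section~\ref{sec:det} we show that a certain determinant is nonzero, and from this we derive Theorem~\ref{thm:disc} in Section~\ref{sec:disc}. Theorems~\ref{thm:main1}, \ref{thm:main2} and~\ref{thm:main3} are proved in Sections~\ref{sec:main1}, \ref{sec:main2} and~\ref{sec:main3}, and the corollaries in Section~\ref{sec:app}.

\section{Notation and auxiliary results}\label{sec:notation}

\subsection{Krawtchouk polynomials}

The binary Krawtchouk polynomials are defined by
\begin{equation}\label{eq:gen}
\sum_{j\ge0}K_j^n(x)\xi^j=(1-\xi)^x(1+\xi)^{n-x}.
\end{equation}
The following standard identities are consequences of \eqref{eq:gen}:
\begin{gather}
K_e^n(n-x)=(-1)^eK_e^n(x),\qquad \sum_{j=0}^eK_j^{n+1}(x)=K_e^n(x-1),\label{eq:sym}\\
(n-x)K_e^n(x+1)+xK_e^n(x-1)=(n-2e)K_e^n(x),\label{eq:diff}\\
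(n-x)K_e^n(x+1)=(n-e-x)K_e^n(x)-(n-e+1)K_{e-1}^n(x).\label{eq:struct}
\end{gather}
The sum in \eqref{eq:sym} is the \emph{Lloyd polynomial}. The monic polynomials $F_j:=(-2)^{-j}j!\,K_j^n$ satisfy
\begin{equation}\label{eq:rec}
F_{j+1}=\Big(x-\frac n2\Big)F_j-\beta_jF_{j-1},\qquad \beta_j:=\frac{j(n-j+1)}4.
\end{equation}

From now on $n$ and $e$ are integers with $n\ge2e\ge4$. We write
\[
F:=F_e,\qquad N:=K_e^n(-1)=\sum_{i=0}^e\binom{n+1}i,\qquad \Pi:=|F(-1)|=\frac{e!\,N}{2^e}.
\]
By \eqref{eq:rec}, the numbers $n-2z$ with $F(z)=0$ are the eigenvalues of the symmetric tridiagonal matrix with zero diagonal and off-diagonal entries $\sqrt{j(n-j+1)}$, $1\le j<e$. In particular, the zeros of $F$ are real and simple.

\begin{lemma}\label{lem:gap}
If $n\ge8e^2$, then the zeros of $F$ lie in $[n/4,3n/4]$, and any two of them differ by at least $\sqrt{n/e}$.
\end{lemma}
\begin{proof}
The matrix just described has norm at most $2\sqrt{en}\le n/2$, which gives the first claim.

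After division by $\sqrt n$, it differs by at most $2e^{3/2}/n$ in norm from the tridiagonal matrix with off-diagonal entries $\sqrt j$. The eigenvalues of the latter are the zeros of the Hermite polynomial $\mathrm{He}_e$. The function $u=\exp(-x^2/4)\mathrm{He}_e(x)$ solves $u''+(e+\frac12-\frac{x^2}4)u=0$. By Sturm comparison, its zeros are at least $\pi/\sqrt{e+1/2}\ge2.5/\sqrt e$ apart. By Weyl's inequality, the numbers $(n-2z)/\sqrt n$ are therefore at least $2.5/\sqrt e-4e^{3/2}/n\ge2/\sqrt e$ apart.
\end{proof}

\subsection{Tight arrays}

\begin{definition}[Admissible pair]\label{def:adm}
The pair $(n,e)$ is admissible if
\begin{enumerate}[(A1)]
\item $4^e$ divides $N$,
\item all zeros of $F$ are odd integers,
\item $(z+1)F'(z)$ divides $\Pi$ for every zero $z$ of $F$.
\end{enumerate}
\end{definition}

For an admissible pair we have $F\in\mathbb Z[x]$. The zeros are permuted by $z\mapsto n-z$, so $n$ is even, and we write $n=2h$.

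The next proposition combines Delsarte's theorem on tight designs (\cite{Delsarte}) with the eigenvalue argument of \cite{LRS} and \cite{Nozaki}. We give the proof in the form that we need.

\begin{proposition}\label{prop:adm}
Suppose there is a tight binary array of strength $2e$ with $n+1$ columns, or of strength $2e+1$ with $n+2$ columns, where $e\ge2$. Then $n\ge2e$ and $(n,e)$ is admissible. If $n=2e$, the array is a parity array.
\end{proposition}
\begin{proof}
In an array of the second kind, keep the rows with a given first symbol and delete the first column. This gives an array of the first kind. So for the first two assertions we may assume that the strength is $2e$, with $k=n+1$ columns and $N$ rows. Condition (A1) is then clear. It excludes $k=2e$, for which $N<4^e$, so $n\ge2e$.

Use the symbols $\pm1$, and let $d(u,v)$ be the Hamming distance. For each $j\le e$, let $H_j$ be the matrix with entries $\prod_{i\in S}u_i$, indexed by the rows $u$ and the $j$-element sets $S$ of columns. The matrix $H:=(H_0|\cdots|H_e)$ is square, and $H^TH=NI$ by the strength condition. Hence the matrices
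\[
E_j:=\frac1NH_jH_j^T=\frac1N\big(K_j^k(d(u,v))\big)_{u,v},\qquad0\le j\le e,
\]
are mutually orthogonal idempotents of ranks $\binom kj$, with sum $I$.

By \eqref{eq:sym}, $d(u,v)-1$ is a zero of $F$ for any two different rows. So no row is repeated, and at most $e$ nonzero distances occur. The space of matrices whose entries depend only on $d(u,v)$ contains the $e+1$ independent matrices $E_j$. Therefore the $E_j$ form a basis of this space, and $z+1$ occurs as a distance for every zero $z$ of $F$.

The matrix $((-1)^{d(u,v)})$ lies in this space and has rank one. Since $E_1,\ldots,E_e$ have larger rank, it is a multiple of $E_0$. Thus all distances are even, which is (A2).

Now fix a zero $z$, and let $M_z$ be the $0/1$ matrix of the pairs at distance $z+1$. The polynomial
\[
g(x):=\frac{F(x-1)}{(x-1-z)F'(z)}
\]
has degree $e-1$. Hence the matrix $(g(d(u,v)))=M_z+g(0)I$ is a combination of $E_0,\ldots,E_{e-1}$, and so it is singular. The rational number $-g(0)$ is then an eigenvalue of an integer matrix, so it is an integer. This is (A3).

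Finally let $n=2e$, and let $t$ be the strength of the original array. This array has $t+1$ columns and $2^t$ rows, so each edge of the $(t+1)$-cube contains exactly one row. It is therefore a parity array.
\end{proof}

\subsection{Valuations and large prime factors}

We write $\nu_p$ for the $p$-adic valuation. We will use the standard inequality
\begin{equation}\label{eq:binom}
\nu_p\binom ab\le\max_{0\le i<b}\nu_p(a-i),\qquad a\ge b\ge1.
\end{equation}
As in \cite{GG}, large primes are supplied by the following theorem.

\begin{theorem}[Nair and Shorey, \cite{NS}]\label{thm:NS}
Let $m\ge2$ and $a>100$. If $a,\ldots,a+m-1$ are all composite, then some prime larger than $4.42m$ divides their product. The only exceptions are $a\in\{125,224,2400,4374\}$ for $m=2$, and $a=350$ for $m=3$.
\end{theorem}

We need only a weak consequence, which can also be read off from Faulkner's earlier work (\cite{Faulkner}).

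\begin{corollary}\label{cor:prime}
If $m\ge2$ and $a>2m$, then $a(a+1)\cdots(a+m-1)$ has a prime factor larger than $2m$, unless $a=8$ and $m\le3$.
\end{corollary}
\begin{proof}
We may assume that all the factors are composite. For $a>100$ we apply Theorem~\ref{thm:NS}, noting that its exceptional products are divisible by $7>2m$.

Let $a\le100$. For $m=2$ and $m=3$, a list of the numbers up to $100$ with no prime factor above $3$, respectively $5$, leaves only $a=8$. For $m\ge4$ the factors lie in $[90,96]$, or in one of the runs of five composite numbers starting at $24,32,48,54,62,74,84$. They then include $93$, or respectively $26,34,51,57,65,76,86$. In each case this number has a prime factor larger than $2m$.
\end{proof}

\section{Schur congruences for Lloyd polynomials}\label{sec:schur}

The polynomial $e!\,K_e^n(x)$ has integer coefficients as a polynomial in both $n$ and $x$. Hence, for $1\le j\le e$,
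\[
e!\,K_e^n(x)\equiv e!\,K_e^{j-1}(x)\pmod{n+1-j}.
\]
Since $K_e^{j-1}(-1)=\sum_{i\le e}\binom ji=2^j$, evaluation at $x=-1$ gives
\begin{equation}\label{eq:schur}
e!\,N\equiv e!\,2^j\pmod{n+1-j}.
\end{equation}

\begin{lemma}\label{lem:schur}
Let $(n,e)$ be admissible, and let $p$ be a prime factor of $N$. Then $\nu_p(n+1-j)\le\nu_p(2^ee!)$ for $1\le j\le e$, and $\nu_p\binom ne\le\nu_p(2^ee!)$.
\end{lemma}
\begin{proof}
We have $\nu_p(N)>\nu_p(2^j)$, where for $p=2$ we use (A1). So $\nu_p(N-2^j)=\nu_p(2^j)$, and the first claim follows from \eqref{eq:schur}. The second then follows from \eqref{eq:binom}.
\end{proof}

The same primes contribute little to the resultant of $F(x)$ and $F(x+1)$.

\begin{lemma}\label{lem:R}
Let $(n,e)$ be admissible and set $R:=\prod_{F(z)=0}F(z+1)$. Then $R\ne0$, and $\nu_p(R)\le e\,\nu_p(2^ee!^3)$ for every prime $p\mid N$.
\end{lemma}
\begin{proof}
At the zeros of $F_j$ we have $F_{j+1}=-\beta_jF_{j-1}$. By induction this gives Schur's formula $|\Res(F_e,F_{e-1})|=\prod_{j<e}\beta_j^j$. At a zero $z$ of $F$, identity \eqref{eq:struct} reads $(n-z)F(z+1)=2\beta_eF_{e-1}(z)$. Thus
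\[
R\prod_{F(z)=0}(n-z)=\pm2^e\prod_{j=1}^e\beta_j^j.
\]
So $R$ divides $\prod_{j=1}^e(j(n-j+1))^j$, which in turn divides $\big(e!^2\binom ne\big)^e$. Now apply Lemma~\ref{lem:schur}.
\end{proof}

The prime $2$ gives a lower bound for $n$.

\begin{lemma}\label{lem:large}
If $(n,e)$ is admissible and $n>2e$, then $(n-2e)(n-1)\ge2^{e+2}$. In particular, $n>3e$ and $n>2^{e/2}$.
\end{lemma}
\begin{proof}
From \eqref{eq:gen} we get $K_e^n(1)=\binom{n-1}e-\binom{n-1}{e-1}$, so
\[
|F(1)|=2^{-e}(e-1)!\,(n-2e)\binom{n-1}{e-1}\ne0.
\]
By (A2), $2^e$ divides $F(1)$. As $\nu_2((e-1)!)\le e-2$, the integer $(n-2e)\binom{n-1}{e-1}$ is divisible by $2^{e+2}$. By \eqref{eq:binom}, the power of $2$ dividing the binomial coefficient is at most $n-1$. This proves the inequality. For the bound $n>3e$, note that $e(3e-1)<2^{e+2}$.
\end{proof}

\section{A nonvanishing determinant}\label{sec:det}

Set $\lambda:=n-2e$ and
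\[
T(x):=\begin{pmatrix}\lambda&x+1-n\\x+1&0\end{pmatrix}.
\]
For $a\ge0$ define $\pi_a:=(x+1)\cdots(x+2a)$ and $T_a:=T(x)T(x+1)\cdots T(x+2a-1)$. Applying \eqref{eq:diff} repeatedly, we obtain
\begin{equation}\label{eq:transfer}
\pi_a\begin{pmatrix}F(x)\\F(x+1)\end{pmatrix}=T_a\begin{pmatrix}F(x+2a)\\F(x+2a+1)\end{pmatrix}.
\end{equation}
Let $(u_a,v_a)^T$ be the second column of $T_a$, and put
\[
A_a:=v_a+u_a,\qquad B_a:=v_a-u_a,\qquad C_a:=A_a'B_a-A_aB_a'.
\]
These polynomials lie in $\mathbb Z[x]$, and their degrees are at most $2a$, $2a$ and $4a$.

Let $\mathcal M$ be the set of monomials $X^iY^{16-i-2j}Z^j$ with $i,j\ge0$ and $i+2j\le16$. There are $81$ of them, and their exponents $j$ add up to $204$. We consider the determinant
\[
\Delta(x):=\det\big[\mu(A_a,B_a,C_a)\big]_{0\le a\le80,\ \mu\in\mathcal M}\in\mathbb Z[x].
\]

\begin{lemma}\label{lem:det}
If $\lambda>8$, then $\Delta\ne0$, and its leading coefficient has absolute value at most $\lambda^{204}(32\lambda)^{3240}$.
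\end{lemma}
\begin{proof}
We expand in powers of $\varepsilon:=1/x$. Direct multiplication gives
\[
S(x):=\frac{T(x)T(x+1)}{(x+1)(x+2)}=I+\varepsilon L+O(\varepsilon^2),\qquad L:=\begin{pmatrix}-n&\lambda\\\lambda&-n\end{pmatrix}.
\]
The matrices $U_a:=T_a/\pi_a$ satisfy $U_0=I$ and $U_{a+1}=U_aS(x+2a)$. In particular $U_a=I+O(\varepsilon)$, so $B_a$ is monic of degree $2a$.

The coefficient of $\varepsilon^s$ in $S(x+2a)-I$ is a polynomial in $a$ of degree at most $s-1$. By induction on $s$ and summation over $a$, the coefficient of $\varepsilon^s$ in $U_a$ is a polynomial in $a$ of degree at most $s$. Hence there is a single matrix $U(\varepsilon,\tau)$ of formal power series with $U_a=U(\varepsilon,a\varepsilon)$ for all $a$.

Put $w:=1+2\tau$. Since $1/(x+2a)=\varepsilon/w$ when $\tau=a\varepsilon$, the recurrence becomes
\[
U(\varepsilon,\tau+\varepsilon)=U(\varepsilon,\tau)\big(I+\varepsilon L/w+O(\varepsilon^2)\big).
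\]
Comparing the terms of first order in $\varepsilon$ gives $\partial_\tau U(0,\tau)=U(0,\tau)L/w$. Therefore $U(0,\tau)=w^{L/2}$.

The vectors $(1,1)$ and $(-1,1)$ are left eigenvectors of $L$, with eigenvalues $-n+\lambda$ and $-n-\lambda$. It follows that $r_a:=A_a/B_a$ equals $r(\varepsilon,a\varepsilon)$, for a power series $r$ with $r(0,\tau)=w^\lambda$. Similarly $xr_a'=\tilde r(\varepsilon,a\varepsilon)$, where
\[
\tilde r:=-(\varepsilon\partial_\varepsilon+\tau\partial_\tau)r,\qquad \tilde r(0,\tau)=-\lambda w^\lambda(1-w^{-1}).
\]
As $C_a=B_a^2r_a'$, we have
\begin{equation}\label{eq:Delta}
\Delta=x^{-204}\prod_{a=0}^{80}B_a^{16}\cdot\det\big[(r^i\tilde r^j)(\varepsilon,a\varepsilon)\big]_{a,(i,j)}.
\end{equation}

For any power series $g$, the $s$-th forward difference of $a\mapsto g(\varepsilon,a\varepsilon)$ at $a=0$ equals $\varepsilon^s(\partial_\tau^sg(0,0)+O(\varepsilon))$. We replace the rows of the last determinant by these differences, for $0\le s\le80$. This shows that it equals $\varepsilon^{3240}(W+O(\varepsilon))$, where $W$ is the Wronskian at $\tau=0$ of the $81$ functions
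\[
(-\lambda)^jw^{\lambda(i+j)}(1-w^{-1})^j.
\]

For a fixed value $\sigma=i+j$, the index $j$ runs from $0$ to $\min\{\sigma,16-\sigma\}$. So, after removing the factors $\lambda^j$, a triangular change of basis with diagonal entries $\pm1$ turns these functions into the powers $w^{\lambda\sigma-j}$. Their exponents $\alpha_1,\ldots,\alpha_{81}$ lie in $[0,16\lambda]$. They are distinct, because $0\le j\le8<\lambda$. The Wronskian of such powers is a Vandermonde determinant, so
\[
W=\pm\lambda^{204}\prod_{s<s'}2(\alpha_{s'}-\alpha_s)\ne0.
\]
By \eqref{eq:Delta}, $W$ is the leading coefficient of $\Delta$, and the lemma follows.
\end{proof}

\section{An upper bound for the discriminant}\label{sec:disc}

A nonzero polynomial that vanishes at all multiple roots of several coprime polynomials limits the total number of these roots. The next lemma is a version of this remark that is valid modulo prime powers. For $\Theta\in\mathbb Z[x]$, let $\nu_p(\Theta)$ be the smallest valuation of a coefficient of $\Theta$.

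\begin{lemma}\label{lem:length}
Let $f_1,\ldots,f_r\in\mathbb Z[x]$ be monic of degree $e$, with simple roots, and with no root common to two of them. Suppose that a nonzero integer $Q$ and a nonzero polynomial $\Theta$ of degree at most $d$ belong to every ideal $(f_b,f_b')$ of $\mathbb Z[x]$. Then for each prime $p$,
\[
\sum_b\nu_p(\disc f_b)\le d\,\nu_p(Q)+re\,\nu_p(\Theta)+\sum_{b<b'}\nu_p(\Res(f_b,f_{b'})).
\]
\end{lemma}
\begin{proof}
Let $\mathcal R:=\mathbb Z_p[x]$. The left-hand side is the length of the $\mathbb Z_p$-module $V:=\bigoplus_b\mathcal R/(f_b,f_b')$. Let $V_0$ be the image of $\mathcal R$ in $V$.

For monic $f$ and $g$ without common roots, the cokernel of $\mathcal R\to\mathcal R/(f)\oplus\mathcal R/(g)$ is $\mathcal R/(f,g)$, which has length $\nu_p(\Res(f,g))$. By induction, the length of the cokernel of $\mathcal R\to\bigoplus_b\mathcal R/(f_b)$ is the last sum in the statement. The module $V/V_0$ is a quotient of this cokernel.

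Set $c:=\nu_p(\Theta)$. The $\mathbb Z_p$-module $V$ can be generated by $re$ elements, and hence so can $V_0$. Thus $V_0/p^cV_0$ has length at most $rec$.

For $j\ge c$, the quotient $p^jV_0/p^{j+1}V_0$ is a cyclic $\mathbb F_p[x]$-module. It is annihilated by the nonzero reduction of $\Theta/p^c$, so its dimension is at most $d$. It vanishes when $j\ge\nu_p(Q)$. Hence $p^cV_0$ has length at most $d\,\nu_p(Q)$. Adding the three estimates proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
We will apply Lemma~\ref{lem:length} to all but one of the translates $f_b(x):=F(x+2b)$, $0\le b\le80$. They have the same discriminant as $F$. The hypotheses give $\lambda>8$ and $\sqrt{n/e}>160$, so by Lemma~\ref{lem:gap} no two translates share a root. Write $I_b:=(f_b,f_b')\subset\mathbb Z[x]$.

\medskip
\emph{Step 1: an integer in every $I_b$.} By (A3), the polynomial
\[
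F'(x)\sum_{F(z)=0}\Big(\frac{\Pi}{F'(z)}\Big)^2\frac{F(x)}{x-z}
\]
is a multiple of $F'$ in $\mathbb Z[x]$. It takes the value $\Pi^2$ at every zero of $F$, so it is congruent to $\Pi^2$ modulo $F$. Hence $\Pi^2\in I_b$ for all $b$. Also $\Pi\le n^e$, by Lemma~\ref{lem:gap}.

\medskip
\emph{Step 2: the auxiliary polynomials.} Define
\[
A:=F(x+1)+F(x),\qquad B:=F(x+1)-F(x),\qquad C:=A'B-AB'.
\]
Fix $b$ and put $G:=F(x+2b+1)$. By \eqref{eq:transfer}, both $\pi_bA-GA_b$ and $\pi_bB-GB_b$ are multiples of $f_b$. So these polynomials and their derivatives lie in $I_b$. Taking the Wronskian of $\pi_bA$ and $\pi_bB$, we get $\pi_b^2C\equiv G^2C_b\pmod{I_b}$. Consequently
\begin{equation}\label{eq:monomial}
\pi_b^{16}\mu(A,B,C)\equiv G^{16}\mu(A_b,B_b,C_b)\pmod{I_b}\qquad\text{for all }\mu\in\mathcal M.
\end{equation}

For $0\le a\le80$, replace row $a$ of $\Delta$ by $(\mu(A,B,C))_{\mu\in\mathcal M}$. Let $\Theta_a$ be the resulting determinant multiplied by $\pi_{80}^{16}$. If $b\ne a$, then $\pi_{80}^{16}$ times the new row is a multiple of row $b$ modulo $I_b$, by \eqref{eq:monomial}. Therefore
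\[
\Theta_a\in I_b\qquad\text{for all }b\ne a.
\]
The entries in row $b$ of $\Delta$ have degree at most $32b$, so
\[
\deg\Theta_a\le d:=16e+16\cdot160+32\cdot3240=16e+106240.
\]

By Cramer's rule, applied to the column of the monomial $X^{16}$,
\[
\sum_{a=0}^{80}A_a^{16}\,\Theta_a=\pi_{80}^{16}A^{16}\Delta.
\]
The right-hand side is nonzero by Lemma~\ref{lem:det}. Let $\gamma$ be its leading coefficient. As $A$ has leading coefficient $2$,
\[
0<|\gamma|\le2^{16}n^{204}(32n)^{3240}\le n^{3500}.
\]
For each prime $p$ there is thus an index $a$ with $\Theta_a\ne0$ and $\nu_p(\Theta_a)\le\nu_p(\gamma)$. We apply Lemma~\ref{lem:length} to the $80$ polynomials $f_b$ with $b\ne a$, and obtain
\begin{equation}\label{eq:local}
\nu_p(\disc F)\le\frac d{40}\,\nu_p(\Pi)+e\,\nu_p(\gamma)+\frac1{80}\sum_{0\le b<b'\le80}\nu_p(\Res(f_b,f_{b'})).
\end{equation}

\medskip
\emph{Step 3: the resultants.} Let $s:=b'-b$, so that $\Res(f_b,f_{b'})=\pm\prod_{F(z)=0}F(z-2s)$. The first row of \eqref{eq:transfer}, evaluated at $x=z-2s$, gives
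\[
\pi_s(z-2s)\,F(z-2s)=u_s(z-2s)\,F(z+1).
\]
The left-hand side is nonzero by Lemma~\ref{lem:gap}. The matrix $T_s(z-2s)$ is a product of $2s$ matrices whose entries have absolute value at most $n$. Hence $0<|u_s(z-2s)|\le(2n)^{2s}$. It follows that $\Res(f_b,f_{b'})$ divides $RQ_s$, where $R$ is as in Lemma~\ref{lem:R}, and $Q_s$ is an integer with $0<|Q_s|\le(2n)^{2se}$.

\medskip
\emph{Step 4: summation over the primes.} There are $3240$ pairs $b<b'$, and their differences add up to $\binom{82}3=88560$. Since $e\ge6$, we have $2^ee!\le e^e$, so Lemma~\ref{lem:R} gives $\sum_{p\mid N}\nu_p(R)\log p\le3e^2\log e$. Multiplying \eqref{eq:local} by $\log p$ and summing over $p\mid N$, we find
\begin{align*}
\frac1e\sum_{p\mid N}\nu_p(\disc F)\log p\le{}&\Big(\frac{2e}5+2656\Big)\log n+3500\log n\\
&+2214\log(2n)+121.5\,e\log e.
\end{align*}
If $p\nmid N$, then (A3) gives $\nu_p(\disc F)\le e\,\nu_p(\Pi)\le e\,\nu_p(e!)$. These primes contribute at most $e\log e$ to $\frac1e\log|\disc F|$. Since $2214\log2\le\log n$, the theorem follows.
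\end{proof}

\section{Proof of Theorem~\ref{thm:main1}}\label{sec:main1}

In this section $e=2m$ is even, and $(n,e)$ is admissible with $n=2h$. Putting $x=h$ in \eqref{eq:gen} gives $K_e^n(h)=(-1)^m\binom hm\ne0$. By the symmetry of the zeros,
\begin{equation}\label{eq:centre}
\prod_{F(z)=0,\ z<h}(h-z)^2=|F(h)|=\frac{e!}{2^e}\binom hm.
\end{equation}

\begin{lemma}\label{lem:smooth}
No prime $p>e$ divides $h(h-1)\cdots(h-m+1)$.
\end{lemma}
\begin{proof}
Suppose that $p>e$ divides $h-i$, where $0\le i<m$. By \eqref{eq:centre}, there is a zero $z\ne h$ with $z\equiv h\pmod p$. The two distinct zeros $z$ and $n-z$ are then congruent modulo $p$, so $p\mid F'(z)$. By (A3) we get $p\mid\Pi$, and hence $p\mid N$.

On the other hand, $p$ divides $n+1-j$ for $j:=2i+1\le e$. This contradicts Lemma~\ref{lem:schur}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
By Proposition~\ref{prop:adm}, it suffices to show that $n=2e$.

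Let $m=1$. By \eqref{eq:centre}, the zeros are $h\pm u$, where $u>0$ and $h=2u^2$. Condition (A3) for the zero $h-u$ says that $2u$ divides $2u^2+u+1$. So $u=1$ and $n=4$.

Let $m\ge2$, and suppose that $n>2e$. By Lemma~\ref{lem:large} we have $h>3m$, so $h-m+1>2m$. Corollary~\ref{cor:prime} and Lemma~\ref{lem:smooth} leave only $(h,m)=(9,2)$ and $(10,3)$. In these cases the right-hand side of \eqref{eq:centre} is $54$ and $1350$. Neither is a square, which is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main2}}\label{sec:main2}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
By Proposition~\ref{prop:adm}, a counterexample gives an admissible pair with $e\ge2\cdot10^5$ and $n>2e$. By Lemma~\ref{lem:large} we have $n>2^{e/2}$, so both Lemma~\ref{lem:gap} and Theorem~\ref{thm:disc} apply. The former gives
\[
\frac1e\log|\disc F|\ge\frac{e-1}2(\log n-\log e).
\]
Comparing this with the upper bound, we obtain
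\[
\Big(\frac e{10}-8401\Big)\log n\le124\,e\log e.
\]
The coefficient on the left is at least $e/20$, so $\log n\le2480\log e$. Together with $n>2^{e/2}$, this yields $e<4960\log_2e$. This inequality fails for $e=2\cdot10^5$, where $\log_2e<18$. It therefore fails for all larger $e$ as well.
\end{proof}

\section{Proof of Theorem~\ref{thm:main3}}\label{sec:main3}

In this section $e=2m+1\ge3$ is odd. For an admissible pair $(2h,e)$, the centre $h$ is itself a zero of $F$, and we apply (A3) to it.

\begin{lemma}\label{lem:fixed}
For fixed odd $e$, the admissible values of $n$ are effectively bounded.
\end{lemma}
\begin{proof}
Differentiating \eqref{eq:gen} in $x$ at $x=h$ gives $(K_e^n)'(h)=-2D(h)$, where
\[
D(h):=\sum_{j=0}^m\frac{(-1)^j}{e-2j}\binom hj.
\]
Regard $N(h)=\sum_{i\le e}\binom{2h+1}i$ as a polynomial in $h$. By (A3), $N(h)/D(h)$ is an integer whenever $(2h,e)$ is admissible.

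We have $D(0)=\frac1e>0$ and $D(1)=\frac1e-\frac1{e-2}<0$, so $D$ has a root $h_0\in(0,1)$. Put $\alpha:=2h_0+1$. The terms $\binom\alpha i$ are positive for $i\le\lceil\alpha\rceil$. From there on, each is the previous one multiplied by a number in $(-1,0]$. Hence $N(h_0)>0$, and $D$ does not divide $N$ in $\mathbb Q[h]$.

Division with remainder now gives $cN/D=P+P_1/D$, with $c$ a positive integer, $P\in\mathbb Z[h]$, $P_1\ne0$ and $\deg P_1<\deg D$. For $h$ beyond a computable bound we have $0<|P_1(h)/D(h)|<1$, so $N(h)/D(h)$ is not an integer.
\end{proof}

\begin{lemma}\label{lem:small}
If $(n,3)$ is admissible, then $n\in\{6,22\}$. If $(n,5)$ is admissible, then $n=10$.
\end{lemma}
\begin{proof}
Put $y:=2x-n$. By \eqref{eq:rec},
\[
8F_3=y^3-(3n-2)y,\qquad 32F_5=y^5-10(n-2)y^3+(15n^2-50n+24)y.
\]

For $e=3$ the zeros are $h$ and $h\pm u$, where $u>0$ is even and $2u^2=3h-1$. By (A3), $u^2$ divides $(h+1)^2$, and hence it divides $(3h+3)^2=(2u^2+4)^2$. So $u\in\{2,4\}$ and $n\in\{6,22\}$.

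For $e=5$ the zeros are $h$, $h\pm2u_1$ and $h\pm2u_2$, with $u_1,u_2$ positive integers. From $16(u_1^2+u_2^2)=10(n-2)$ we get $n=8w+2$ for some integer $w\ge1$. With $U:=(u_1u_2)^2$, this gives
\[
u_1^2+u_2^2=5w,\qquad 16U=60w^2+5w-1.
\]
By (A3), $U$ divides $((2w+1)^2-u_1^2)((2w+1)^2-u_2^2)$. Hence it divides $(2w+1)^2V$, where $V:=4w^2-w+1$. The identities
\[
32U-(2w+1)(60w-25)=23,\qquad 320U+(60w+53)(15V-16U)=828
\]
show that $U$ divides $23^2\cdot828=2^2\cdot3^2\cdot23^3$. So $u_1u_2$ divides $138$.

Since $16U+1=5w(12w+1)$, we have $U\equiv4\pmod5$, and thus $u_1u_2\in\{2,3,23,138\}$. The corresponding values of $w(12w+1)$ are $13$, $29$, $1693$ and $60941$. The last three lie strictly between the values at $w=1,2$, at $w=11,12$ and at $w=71,72$. Therefore $w=1$ and $n=10$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
Let $e:=\lfloor t/2\rfloor$. If $e$ is even, we use Theorem~\ref{thm:main1}. If $e$ is odd, we combine Proposition~\ref{prop:adm} with Lemmas~\ref{lem:fixed} and~\ref{lem:small}.
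\end{proof}

\section{Some applications}\label{sec:app}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
For $q\ge3$, the results of \cite{Hong}, \cite{Noda} and \cite{GSV} stated in the Introduction leave two parameter sets. For $q=2$, Theorem~\ref{thm:main2} bounds the strength, and Theorem~\ref{thm:main3} then bounds the number of columns.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:strict}]
The argument is the standard one from \cite{Delsarte}. Let $M:=\sum_{i\le e}\binom ki$. Form the matrix $H$ from the proof of Proposition~\ref{prop:adm}, with one row for each codeword in (i), or for each point of the support in (ii). It has $M$ columns.

For (i), choose a polynomial $\sum_{j\le e}\alpha_jK_j^k$ that equals $1$ at $0$ and vanishes at the nonzero distances. Then $H\Lambda H^T=I$, where $\Lambda$ is a diagonal matrix with entries $\alpha_j$. So there are at most $M$ words. If there are exactly $M$, then $H^TH=\Lambda^{-1}$ is diagonal. This says that the code is a tight array of strength $2e$.

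For (ii), we have $H^T\Omega H=I$, where $\Omega$ is the diagonal matrix of probabilities. So the support has at least $M$ points. If it has exactly $M$, then $\Omega^{-1}=HH^T$ has constant diagonal. The distribution is then uniform, and its support is again a tight array of strength $2e$.

In both cases equality contradicts Theorem~\ref{thm:main1} or Theorem~\ref{thm:main2}, because $k>2e+1$.
\end{proof}

\section{Concluding remarks}

We expect that $(22,3)$ is the only admissible pair with $n>2e$. The Golay parameters would then be the only exceptional ones. What remains is the finite range of odd $e$ with $7\le e<2\cdot10^5$. For each such $e$ the question is decidable by Lemma~\ref{lem:fixed}, but we have not carried out this computation.

The constants in Theorem~\ref{thm:disc} are not optimized. The proof uses only the even translates of $F$, and it ignores the large common factors of the minors of $\Delta$. A more economical version might bring the remaining range within reach of a computer.

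The proof of Theorem~\ref{thm:disc} rests mainly on a second-order difference equation and on the divisibility condition (A3). Both have analogues for arrays of strength $2s-1$ with $s$ distances. It is natural to ask whether the method also bounds the strength of these arrays, once the parity arrays are set aside.

\end{document}
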